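# Sharp logarithmic stability of flows under measured Gromov–Hausdorff convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrosio, Stra and Trevisan proved, by compactness, that regular flows are stable under measured Gromov–Hausdorff convergence to an RCD(K,∞) space. We prove a quantitative version with the optimal logarithmic rate. The underlying estimate is dimension-free and needs no L^∞ bound on the divergence. We also weaken the hypotheses of the qualitative theorem, allowing a locally integrable deformation. For gradient flows on two RCD(K,∞) spaces, the rate is explicit in the distance between the spaces.

## 1. Introduction

### 1.1. Setting and known results

Let $(Z,d)$ be complete and separable. Measures on $Z$ are Borel and finite on bounded sets. Throughout, $X=\operatorname{supp}m$ is an RCD$(K,\infty)$ space. No curvature assumption is made on the other measures $m',m_n$ unless stated. We write $H=H^{1,2}(X)$, and $\Gamma,\Delta,P_t$ for the carré du champ, Laplacian and heat flow. The subscript "bs" means bounded support, and $\mathrm{Lip}_a$ is the asymptotic Lipschitz constant.

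As in [AST], a *field* $b=(b_t)_{t\in(0,T)}$ is a measurable family of derivations. These are linear maps $\mathrm{Lip}_b(Z)\to L^0(m)$ with $|b_t(f)|\le|b_t||\nabla f|$. A *regular flow* $\Phi$ with compression $\Lambda$ has absolutely continuous trajectories and satisfies
$$\Phi_0=\mathrm{id},\qquad(\Phi_t)_\#m\le\Lambda m,\qquad \tfrac{d}{dt}f(\Phi_t)=b_t(f)(\Phi_t)\ \text{ a.e.}$$
Its trajectories have speed at most $|b_t|(\Phi_t)$ [AT, Lemma 7.4].

Let $m_n\to m$ in duality with $C_{bs}(Z)$, and let $b_n$ be fields for $m_n$. Consider the following conditions.

* **(W)** $\iint\chi v\,b_{n,t}(a)\,dm_n\,dt\to\iint\chi v\,b_t(a)\,dm\,dt$ for all $\chi\in C_c(0,T)$, $v\in C_{bs}(Z)$ and $a\in\mathcal D$.
* **(E)** $\limsup_n\iint\Theta(|b_{n,t}|)\,dm_n\,dt\le\iint\Theta(|b_t|)\,dm\,dt<\infty$, where $\Theta\ge0$ is increasing, strictly convex and superlinear.
* **(R)** $|b|,\operatorname{div}b\in L^1_t(L^2+L^\infty)$, $(\operatorname{div}b)^-\in L^1_tL^\infty$, and $\|D^{\rm sym}b_t\|_{4,4}\in L^1_t$.

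Here $\mathcal D\subset\mathrm{Lip}_b(Z)$ is a class of heat-regularized functions, and the norm in (R) is recalled in §6.1. Monotonicity of $\Theta$ is implicit in [AST]: without it, rapidly oscillating shears are counterexamples.

The main theorem [AST, Theorem 8.2] says that, under these conditions, regular flows $\Phi_n$ of $b_n$ with uniformly bounded compression *converge in measure* to the flow $\Phi$ of $b$. That is,
$$\int v\,\Psi(\Phi_n)\,dm_n\to\int v\,\Psi(\Phi)\,dm\qquad\text{for } v\in C_{bs}(Z),\ \Psi\in C_b(C([0,T];Z)).$$
There is no rate. The best related results I know are the following.

* Gigli and Vincini [GV] extend qualitative stability to convergence in concentration.
* Logarithmic rates are known on $\mathbb R^d$, by Crippa and De Lellis [CDL] and Seis [Se]. Ambrosio, Bruè and Trevisan [ABT] obtain them on Gaussian spaces and explicitly leave the RCD case open.
* On RCD$(K,N)$ spaces with $N<\infty$, Bruè, Deng and Semola [BS, BDS] prove quantitative regularity of a single flow, using Green functions.
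* Bruè, Colombo, De Philippis and Johansson [BCDJ] quantify the commutator estimate of [AT] for divergence-free fields on $\mathbb R^d$.

To my knowledge, no rate was known on varying spaces, or even on a fixed general RCD$(K,\infty)$ space.

### 1.2. Results

Let $\mathcal T=\{f\in D(\Delta):f,\Delta f\in L^\infty\}$. This is an algebra of Lipschitz functions, which we norm by $\|f\|_{\mathcal T}=\max\{\|f\|_\infty,\operatorname{Lip}f,\|\Delta f\|_\infty\}$.

A function $g\ge0$ is a *strain bound* for $b_t$ if
$$\Big|\int\big(b_t(f)\Delta h+b_t(h)\Delta f\big)dm\Big|\le\int g|\nabla f||\nabla h|\,dm\qquad(f,h\in\mathcal T).$$
For a Sobolev field one can take $g=2|\nabla^{\rm sym}b_t|+|\operatorname{div}b_t|$.

We say that $b$ *has strain* $(G_2,G_1)$ if almost every $b_t$ has a strain bound $g_2+g_1$ with $\|g_p\|_p\le\gamma_p(t)$ and $\int_0^T\gamma_p\le G_p$ for $p=1,2$.

Next we measure the distance between data $(m,b)$ and $(m',b')$. Let $\mathcal P$ be the algebra of finite sums of products $\chi(t)a(z)$ with $\chi\in C^1[0,T]$ and $a\in\mathrm{Lip}_b(Z)$. Let $q$ be a probability on $X\times Z$ whose marginals are absolutely continuous with respect to $m$ and $m'$. For $f\in\mathcal T$ and $f'\in\mathcal P$ put
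$$e_q(f,f')=\sup_t\int|f(x)-f'_t(x')|\,dq+\int_0^T\!\!\int\big|b_t(f)(x)-(\partial_t+b'_t)f'_t(x')\big|\,dq\,dt,$$
$$\eta(q)=\int d(x,x')\wedge1\,dq+\sup_{\|f\|_{\mathcal T}\le1}\ \inf_{f'\in\mathcal P}e_q(f,f').$$
This quantity does not involve the flows. If $m'=m$ is a probability and $q$ is diagonal, then $\eta(q)\le\|b-b'\|_{L^1_tL^1}$.

For a probability $m$ and $r\in(0,1)$, let $\mathcal N(r)<\infty$ be the least number of balls of radius $r$ that cover $X$ up to measure $r$. Fix $\alpha=1/72$ and $\Lambda\ge1$. Unless stated otherwise, **$C$ depends only on $K$ and $\Lambda$.**

**Theorem 1 (the rate).** Let $q$ be a coupling of probabilities $m,m'$, with $\eta(q)\le\eta$ and $0<\eta\le\frac12$. Let $b,b'$ have regular flows $\Phi,\Phi'$ with compression $\Lambda$, and have $L^1_tL^2$ norms at most $\Lambda$. Let $b$ have strain $(G_2,G_1)$. Then
$$\int\sup_{t\le T}\big(d(\Phi_t(x),\Phi'_t(x'))\wedge1\big)^2dq\le C\Big(\frac{G_2^2}{\log^2\eta}+G_1+\sqrt r\Big)\tag{1}$$
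for every $r\in(0,1)$ with $2\eta^\alpha\log(8\mathcal N(r))\le r$. Without the $L^1_tL^2$ bound on $b'$, (1) holds with the supremum outside the integral.

In particular, if $G_1=0$ and $\log\mathcal N(r)\le\Lambda r^{-D}$ for all $r$, then
$$\Big\|\sup_{t\le T}d(\Phi_t(x),\Phi'_t(x'))\wedge1\Big\|_{L^2(q)}\le C(K,\Lambda,D)\,\frac{1+G_2}{|\log\eta|}.\tag{2}$$
The rate in (2) is optimal.

The entropy condition for (2) holds on every compact RCD$(K,N)$ space, and it also allows infinite dimension.

Call $\mathcal D\subset\mathrm{Lip}_b(Z)$ *energy-dense* if for each $f\in H$ there are $a_k\in\mathcal D$ with $a_k\to f$ and $\mathrm{Lip}_a\,a_k\to|\nabla f|$ in $L^2(m)$. Then $a_k\to f$ in the Hilbert space $H$. The class used in [AST] is energy-dense, by Theorem B.1 there and the gradient bound imposed on that class in §4 there.

**Theorem 2 (comparison with [AST]).** Let $m_n\to m$. Assume (E), and (W) for some energy-dense $\mathcal D$.

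(a) Suppose the measures are probabilities. If $|b|\in L^1_tL^2$, then $\eta(q_n)\to0$ for all couplings $q_n$ of $m,m_n$ with $\int d\wedge1\,dq_n\to0$. Under (R), $b$ has strain $(G_2,0)$ with
$$G_2\le C\int_0^T\big(\|D^{\rm sym}b_t\|_{4,4}+\|\operatorname{div}b_t\|_2\big)dt.$$
Thus Theorem 1 gives a rate in [AST, Theorem 8.2].

(b) For general measures, [AST, Theorem 8.2] remains true with (R) replaced by the following weaker condition.

* **(R′)** $b$ has a regular flow. For all $\chi\in\mathrm{Lip}_{bs}$ and $\varepsilon>0$, the field $\chi b$ is in $L^1_tL^2$ and has strain $(G_2,\varepsilon)$ for some $G_2<\infty$.

The strain condition in (R′) holds whenever $\chi b$ has a strain bound $g\in L^1((0,T)\times X)$: split $g$ at a large level.

**Theorem 3 (gradient flows).** Let $m,m'$ be probabilities with RCD$(K,\infty)$ supports $X,X'$, let $q$ couple them, and let $T\le\Lambda$. Let $\varphi\in\mathcal T(X)$ and $\varphi'\in\mathcal T(X')$ have norms at most $\Lambda$, and suppose that
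$$\int\big(d(x,x')\wedge1+|\varphi(x)-\varphi'(x')|\big)dq\le\varepsilon,\qquad 0<\varepsilon\le\tfrac12 .$$
Then $\eta(q)\le C\varepsilon^{1/32}$ for $b=\nabla\varphi$ and $b'=\nabla\varphi'$. If $\log\mathcal N(r)\le\Lambda r^{-D}$, the left side of (2) is at most $C(K,\Lambda,D)/|\log\varepsilon|$.

All three theorems rest on a dimension-free estimate. Fix a Borel set $B\subset X$ with $m(\{d(\cdot,B)\le1\})\le\Lambda$. A *$\delta$-flow* of $b$ is a jointly measurable $X$-valued process $(Y_t)_{t\in[0,T]}$ such that, for every $t$, we have $Y_t\in B$ a.s., $\operatorname{law}(Y_t)\le\Lambda m$, and
$$\mathbb E\Big|f(Y_t)-f(Y_0)-\int_0^tb_\tau(f)(Y_\tau)\,d\tau\Big|\le\Lambda\delta\|f\|_{\mathcal T}\qquad(f\in\mathcal T).\tag{3}$$
Its paths need not be continuous.

**Theorem 4.** Let $b$ have strain $(G_2,G_1)$ and $\int_0^T\|b_t\|_2\,dt\le\Lambda$. Let $Y,Y'$ be $\delta$-flows with $Y_0=Y'_0$, where $0<\delta\le\frac12$. For any $n\le\delta^{-\alpha}$ times $t_i$ and 1-Lipschitz functions $f_i$,
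$$\mathbb P\Big(\max_{i\le n}|f_i(Y_{t_i})-f_i(Y'_{t_i})|>\delta^\alpha\Big)\le C\Big(\frac{G_2^2}{\log^2\delta}+G_1+\delta^\alpha\Big).$$

**Method.** Gaining a logarithm by averaging over scales is an idea from the Euclidean theory; see [BCDJ] and the works of Meyer–Seis and Huysmans–Said cited there. The new step is to regularize by a resolvent weighted with the law of $Y_t$. To leading order, its time derivative involves only the strain. We control that term by an endpoint estimate of Carleson type.

## 2. Standard facts

We use the following facts about RCD$(K,\infty)$ spaces.

**Heat flow** ([AGS], [Sa]; see [ABT, §2.4]). $X$ is a length space. For $t\le1$ we have $\operatorname{Lip}P_tf\le Ct^{-1/2}\|f\|_\infty$. For bounded Lipschitz $f$, the slope of $P_tf$ is everywhere at most $e^{-Kt}P_t|\nabla f|$. Writing $f=P_sf-\int_0^sP_t\Delta f\,dt$ gives
$$\operatorname{Lip}f\le C\big(s^{-1/2}\|f\|_\infty+s^{1/2}\|\Delta f\|_\infty\big),\qquad 0<s\le1.\tag{4}$$
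Stein's maximal theorem [St] gives $\|\sup_tP_tg\|_2\le C\|g\|_2$.

**First-order calculus** ([G]; [AST, §3]). $H$ is a separable Hilbert space, and $\mathrm{Lip}_{bs}$ is dense in it. Derivations obey the Leibniz rule. They are identified with elements of the tangent module, which is a Hilbert module generated by gradients.

**Bochner's inequality** ([G, Theorem 3.3.8, Corollary 3.3.9], [DGP]). For $f\in D(\Delta)$ we have $|\nabla f|\in H$, $|\nabla|\nabla f||\le|\operatorname{Hess}f|$, and
$$\|\operatorname{Hess}f\|_2\le C(\|\Delta f\|_2+\|\nabla f\|_2).\tag{5}$$
Tested against $\phi^2$ with $\phi\in\mathrm{Lip}_{bs}$, Bochner's inequality reads
$$\int\phi^2|\operatorname{Hess}f|^2\le\int\Big[\phi^2\big((\Delta f)^2-K|\nabla f|^2\big)+2\phi\,\Delta f\,\Gamma(\phi,f)-2\phi\operatorname{Hess}f(\nabla f,\nabla\phi)\Big].$$
Absorb the last term by Young's inequality, and use the density of $\mathrm{Lip}_{bs}$. For $w\in\mathcal T$ and $\phi\in H$ we obtain $\phi|\nabla w|\in H$ and
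$$\|\nabla(\phi|\nabla w|)\|_2\le C(\|\Delta w\|_\infty+\operatorname{Lip}w)\|\phi\|_2+C\operatorname{Lip}w\,\|\nabla\phi\|_2.\tag{6}$$

## 3. The weighted resolvent

Let $Y$ be a random point of $X$, defined on a probability space $\Omega$, with law $\rho m$ and $\rho\le\Lambda$. For real $\xi\in L^2(\Omega)$ and $0<s\le1$, let $w_s=W_s\xi\in H$ minimize
$$\mathbb E|w(Y)-\xi|^2+s\|w\|_H^2.$$
The Euler equation is
$$\mathbb E[(\xi-w_s(Y))\phi(Y)]=s\langle w_s,\phi\rangle_H\qquad(\phi\in H).\tag{7}$$
Equivalently, $s(w_s-\Delta w_s)=\rho(u-w_s)$, where $u(Y)=\mathbb E[\xi\mid Y]$.

Define $J:H\to L^2(\Omega)$ by $J\phi=\phi(Y)$, and put $A=JJ^*$. Then $0\le A\le\Lambda$, and
$$W_s=J^*(A+s)^{-1},\qquad\|J^*\zeta\|_H^2=\langle A\zeta,\zeta\rangle,\qquad\|(1-\Delta)J^*\zeta\|_2\le\sqrt\Lambda\,\|\zeta\|_2.\tag{8}$$

If $|\xi|\le1$, then
$$|w_s|\le1,\quad|\Delta w_s|\le C/s,\quad\operatorname{Lip}w_s\le Cs^{-1/2},\quad\|w_s\|_H\le s^{-1/2},\quad|s\,\partial_sw_s|\le2.\tag{9}$$
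These follow, in order, from truncation, the Euler equation, (4), comparison with $w=0$, and the identity $s\,\partial_sw_s=-W_s(\xi-Jw_s)$.

**Proposition 5.** If $|\xi|\le1$, $\zeta\in L^2(\Omega)$ and $0\le g\in L^2(m)$, then
$$\int_0^1\!\!\int g\,|\nabla W_s\xi|\,|\nabla W_s\zeta|\,dm\,ds\le C\|g\|_2\|\zeta\|_2 .$$

*Proof.* By monotone convergence we may assume that $g$ is bounded. Put $s_j=2^{-j}$ and $I_j=(s_{j+1},s_j]$. For $j\ge0$ put
$$M_j=\max_{0\le i\le j}P_{s_i}g,\qquad c_j^2=\int_{I_j}\!\int M_j^2|\nabla w_s|^2\,dm\,ds.$$

*Step 1: $\sum_jc_j^2\le C\|g\|_2^2$.* Let
$$e_s=\rho(w_s-u)^2+s(w_s^2+|\nabla w_s|^2).$$
This is a $C^1$ curve in $L^1(m)$, and $0\le e_s\le C$ by (9). For $M\in H\cap L^\infty$, testing (7) with $M^2\partial_sw_s$ gives
$$\frac d{ds}\int M^2e_s=\int M^2(w_s^2+|\nabla w_s|^2)-4\int(s\,\partial_sw_s)M\,\Gamma(M,w_s)\ge\frac12\int M^2|\nabla w_s|^2-32\|\nabla M\|_2^2 .$$
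Therefore
$$\tfrac12c_j^2\le\int M_j^2(e_{s_j}-e_{s_{j+1}})+16s_j\|\nabla M_j\|_2^2 .$$
Since $M_j$ increases with $j$, summation by parts gives $\sum_{j\le n}M_j^2(e_{s_j}-e_{s_{j+1}})\le CM_n^2$. By Stein's theorem the integral of this is at most $C\|g\|_2^2$.

Also $|\nabla M_j|^2\le\sum_{i\le j}|\nabla P_{s_i}g|^2$. Hence the spectral theorem gives
$$\sum_js_j\|\nabla M_j\|_2^2\le2\sum_is_i\|\nabla P_{s_i}g\|_2^2\le C\|g\|_2^2 .$$

*Step 2: one spectral piece of $\zeta$.* For $k\in\mathbb Z$ let $\zeta_k=1_{I_k}(A)\zeta$. This vanishes unless $s_k\le2\Lambda$. Since $J^*=0$ on $\ker A$, we have $|\nabla W_s\zeta|\le\sum_k|\nabla W_s\zeta_k|$.

Fix $j\ge0$, $k$ and $s\in I_j$. Put
$$l=|j-k|,\qquad a=2^{-l/2}\|\zeta_k\|_2,\qquad\phi=|\nabla W_s\zeta_k|,\qquad F=\phi|\nabla w_s|.$$
By (8), (5) and $\sqrt{s_js_k}/(s_j+s_k)\le2^{-l/2}$,
$$\|\phi\|_2\le Ca\,s_j^{-1/2},\qquad\|\nabla\phi\|_2\le Ca\,(s_js_k)^{-1/2}.$$
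Since $s_{j+l}\le\min(s_j,s_k)$, (6) and (9) give
$$\|F\|_2+s_{j+l}^{1/2}\|\nabla F\|_2\le Ca/s_j.$$

Now use $g\le M_j+(g-P_{s_j}g)$. Estimate the first part by Cauchy–Schwarz and the second by duality with the last bound. This yields
$$\int_{I_j}\!\int gF\,dm\,ds\le Ca\,(c_j+g_{j,l}),\qquad g_{j,l}:=\|(1-s_{j+l}\Delta)^{-1/2}(1-P_{s_j})g\|_2 .$$

*Step 3: summation.* For every $\lambda\ge0$,
$$\sum_j\frac{(1-e^{-s_j\lambda})^2}{1+2^{-l}s_j\lambda}\le C(1+l).$$
Hence $\sum_jg_{j,l}^2\le C(1+l)\|g\|_2^2$. Sum over $j$ with $k-j$ fixed, by Cauchy–Schwarz, and then over $k-j$. The total is at most $C\sum_l2^{-l/2}\sqrt{1+l}\,\|g\|_2\|\zeta\|_2$. ∎

## 4. Proof of Theorem 4

Let $Y$ be a $\delta$-flow, and let $W_{t,s}$ be the weighted resolvent of $Y_t$. The formula $W_{t,s}=(J_t^*J_t+s)^{-1}J_t^*$ and the separability of $H$ show that $(t,s)\mapsto W_{t,s}\xi$ is measurable. Define
$$Q_s(t;\xi,\zeta)=\mathbb E[\zeta\,(W_{t,s}\xi)(Y_t)].$$
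This form is symmetric by (8). Extend it complex-bilinearly, and average it over scales:
$$Q=\frac1L\int_{\delta^{1/6}}^{\delta^{1/12}}Q_s\,\frac{ds}s,\qquad L=\frac{|\log\delta|}{12}.$$

**Lemma 6.** For complex $\xi,\zeta$ with $|\xi|,|\zeta|\le2$, and $t\le t'$,
$$|Q(t';\xi,\zeta)-Q(t;\xi,\zeta)|\le C\Big(\frac{\|\zeta\|_2}L\int_t^{t'}\gamma_2+\int_t^{t'}\gamma_1+\delta^{1/24}\Big).$$

*Proof.* By bilinearity we may take $\xi,\zeta$ real and bounded by $1$. Fix $s$, and write $w_\tau=W_{\tau,s}\xi$ and $z_\tau=W_{\tau,s}\zeta$. Split $[t,t']$ into $N=\lceil\delta^{-2/3}\rceil$ intervals, on each of which $\int\|b_\tau\|_2\,d\tau\le\Lambda/N$. Let $[p,p']$ be one of them.

For $\tau,\tau'\in[p,p']$, (3) gives $\mathbb E|f(Y_\tau)-f(Y_{\tau'})|\le C\|f\|_{\mathcal T}/N$. Let $I_\tau$ be the functional minimized by $w_\tau$. It is quadratic, so $I_\tau(w_{\tau'})-I_\tau(w_\tau)\ge s\|w_\tau-w_{\tau'}\|_H^2$. Add the symmetric inequality and use (9):
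$$2s\|w_\tau-w_{\tau'}\|_H^2\le(I_\tau-I_{\tau'})(w_{\tau'})+(I_{\tau'}-I_\tau)(w_\tau)\le\frac C{sN}.\tag{10}$$
The same holds for $z$.

Put $w=w_p$, $z=z_{p'}$ and $[f]=f(Y_{p'})-f(Y_p)$. Test the equation for $w$ with $z$, test the equation for $z$ with $w$, and subtract. This gives
$$\mathbb E\,\xi z(Y_p)-\mathbb E\,\zeta w(Y_{p'})=-\mathbb E\,[wz].$$
Since $Q_s(p')=\mathbb E\,\xi z(Y_{p'})$ and $Q_s(p)=\mathbb E\,\zeta w(Y_p)$, we get the exact identity
$$Q_s(p')-Q_s(p)=\mathbb E\big(\xi[z]+\zeta[w]-[wz]\big).$$
The functions $w,z,wz$ have $\mathcal T$-norm at most $C/s$. By (3) and the Leibniz rule, the right side equals $\int_p^{p'}R_\tau(w,z)\,d\tau+O(\delta/s)$, where
$$R_\tau(w,z)=\mathbb E\Big((\xi-w(Y_\tau))\,b_\tau(z)(Y_\tau)+(\zeta-z(Y_\tau))\,b_\tau(w)(Y_\tau)\Big).$$

By (9) and (10),
$$|R_\tau(w,z)-R_\tau(w_\tau,z_\tau)|\le C\|b_\tau\|_2\,s^{-3/2}N^{-1/2}.$$
The Euler equations at time $\tau$ give
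$$R_\tau(w_\tau,z_\tau)=s\int\big((w_\tau-\Delta w_\tau)\,b_\tau(z_\tau)+(z_\tau-\Delta z_\tau)\,b_\tau(w_\tau)\big)dm.$$
The terms without a Laplacian are at most $2\sqrt s\,\|b_\tau\|_2$, by (9). The others are controlled by the strain bound. Summing over the $N$ intervals,
$$|Q_s(t')-Q_s(t)|\le s\int_t^{t'}\Big|\int\big(b_\tau(z_\tau)\Delta w_\tau+b_\tau(w_\tau)\Delta z_\tau\big)dm\Big|\,d\tau+C\big(\sqrt s+s^{-3/2}\delta^{1/3}\big).$$

Now average in $s$. The last term is at most $C\delta^{1/24}$. For fixed $\tau$, the inner integral is at most $\int(g_2+g_1)|\nabla w_\tau||\nabla z_\tau|\,dm$ in absolute value. Apply Proposition 5 to the $g_2$ part, and $|\nabla w_\tau||\nabla z_\tau|\le C/s$ to the $g_1$ part. ∎

**Lemma 7.** Let $|\xi|,|\zeta|\le2$, let $f$ be 1-Lipschitz, and let $\omega=e^{\mathrm i\lambda f(Y_t)}$ with $\lambda\in\mathbb R$. Then
$$|Q(t;\omega\xi,\zeta)-Q(t;\xi,\omega\zeta)|\le C(1+|\lambda|)\delta^{1/24},\qquad|Q(t;1,\zeta)-\mathbb E\zeta|\le C\delta^{1/24}.$$

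*Proof.* Let $\chi=(1-d(\cdot,B))^+$ and $F=\chi e^{\mathrm i\lambda f}$. Then $\omega=F(Y_t)$ and $\|F\|_H\le C(1+|\lambda|)$.

Put $w=W_{t,s}\xi$ and $z=W_{t,s}\zeta$. By symmetry and (7), with bilinear pairings,
$$Q_s(t;\omega\xi,\zeta)-Q_s(t;\xi,\omega\zeta)=s\langle w,Fz\rangle_H-s\langle z,Fw\rangle_H=s\int\big(z\,\Gamma(w,F)-w\,\Gamma(z,F)\big).$$
By (9) its modulus is at most $C\sqrt s\,(1+|\lambda|)$.

For the second claim, minimality gives $\mathbb E|1-(W_{t,s}1)(Y_t)|^2\le s\|\chi\|_H^2$. Average both bounds in $s$. ∎

*Proof of Theorem 4.* Order the times, and put
$$\theta=\prod_{j\le n}e^{\mathrm i\lambda_jf_j(Y_{t_j})},\qquad\zeta=\overline{\theta-\mathbb E[\theta\mid Y_0]}.$$
Then $Q(0;\theta,\zeta)=0$ and $\mathbb E\,\theta\zeta=\|\zeta\|_2^2$.

Advance the time successively to $t_1,\dots,t_n$ by Lemma 6. At time $t_j$, use Lemma 7 to move the $j$-th factor of $\theta$ from the first argument of $Q$ to the second. The factors have modulus one, so the second argument keeps its $L^2$ norm. We arrive at $Q(t_n;1,\theta\zeta)$, which is $\|\zeta\|_2^2+O(\delta^{1/24})$. Hence
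$$\|\zeta\|_2^2\le C\Big(\frac{G_2}L\|\zeta\|_2+G_1+\delta^{1/24}\sum_j(1+|\lambda_j|)\Big).$$
By Young's inequality the first term may be replaced by $G_2^2/L^2$.

Apply this to the $\delta$-flow that equals $Y$ or $Y'$ according to an independent fair coin. Let $\theta,\theta'$ be the products for $Y,Y'$. Since $Y_0=Y'_0$, both are close in $L^2$ to the same function of $Y_0$. Thus
$$\mathbb E|\theta-\theta'|^2\le C\Big(\frac{G_2^2}{L^2}+G_1+\delta^{1/24}\sum_j(1+|\lambda_j|)\Big).$$

Finally, average over independent centred Gaussians $\lambda_j$ of variance $\delta^{-2\alpha}$. The last term becomes at most $C\delta^{1/24-2\alpha}=C\delta^\alpha$. The average of $|\theta-\theta'|^2$ is
$$2-2\exp\Big(-\tfrac12\delta^{-2\alpha}\sum_j|f_j(Y_{t_j})-f_j(Y'_{t_j})|^2\Big).$$
On the event in the theorem this is at least $2-2e^{-1/2}$. ∎

## 5. Proof of Theorem 1

**Projection.** Disintegrating $q$, choose a Borel map $\kappa:Z\times[0,1]\to X$ such that $(\kappa(x',U),x')$ has law $q$ when $(x',U)$ has law $m'\otimes\mathrm{Leb}$. Put
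$$Y_t=\kappa(\Phi'_t(x'),U),\qquad x=Y_0,\qquad Y'_t=\Phi_t(x).\tag{11}$$
The law of $(Y_t,\Phi'_t(x'))$ is at most $\Lambda q$. Every $f'\in\mathcal P$ satisfies
$$f'_t(\Phi'_t)-f'_0=\int_0^t(\partial_\tau+b'_\tau)f'_\tau(\Phi'_\tau)\,d\tau.$$
So the left side of (3) for $Y$ is at most $2\Lambda e_q(f,f')$. Hence $Y$ and $Y'$ are $\eta$-flows, with $B=X$ and constant $2\Lambda$.

**From Lipschitz functions to distances.** We use a variant of the random shifts of [MPX]. Let $x_1,\dots,x_{\mathcal N}$ be the centres defining $\mathcal N=\mathcal N(r)$, and put $\lambda=2\eta^\alpha$. Let $V_i$ be independent Gumbel variables, so $\mathbb P(V_i\le v)=\exp(-e^{-v})$. The random function
$$f(y)=\max_i\big(\lambda V_i-d(y,x_i)\big)$$
is 1-Lipschitz. The maximum is attained at $i$ with probability proportional to $e^{-d(y,x_i)/\lambda}$. So if $y$ is within $r$ of a centre, the maximizing centre is farther than $2r$ from $y$ with probability at most $\mathcal Ne^{-r/\lambda}\le\frac18$.

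Suppose that $y,y'$ are both within $r$ of a centre and $d(y,y')>4r$. The maxima restricted to centres within $2r$ of $y$, respectively $y'$, are independent. Each is a translate of $\lambda V_1$ in law, so has density at most $1/(e\lambda)$. Therefore
$$\mathbb P\big(|f(y)-f(y')|>\eta^\alpha\big)\ge1-\tfrac14-\tfrac1e>\tfrac13 .$$

Let $n=\lfloor r^{-1/2}\rfloor\le\eta^{-\alpha}$. For any times $t_1,\dots,t_n$, Theorem 4 and Fubini's theorem now give
$$\mathbb P\big(\max_id(Y_{t_i},Y'_{t_i})>4r\big)\le C\Big(\frac{G_2^2}{\log^2\eta}+G_1+\eta^\alpha\Big)+2n\Lambda r.$$
Also $\mathbb E\max_i\big(d(Y_{t_i},\Phi'_{t_i}(x'))\wedge1\big)\le n\Lambda\eta$. Since $\eta\le\eta^\alpha\le r$, this proves (1) with the supremum restricted to the times $t_i$. No bound on $b'$ has been used so far.

**All times.** Choose $0=t_0\le\dots\le t_n=T$ dividing $\int(\|b_t\|_2+\|b'_t\|_2)\,dt$ equally. On each interval, the length of either trajectory has $L^2$ norm at most $C/n$. The square of the largest such length therefore has expectation at most $C/n\le C\sqrt r$. This proves (1).

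For (2), take $r$ to be a suitable multiple of $\eta^{\alpha/(D+1)}$. If this $r$ is at least $1$, the claim is trivial.

**Optimality.** Let $M$ be a compact left quotient of $SL_2(\mathbb R)$ by a lattice, with a left-invariant metric and normalized volume. Choose left-invariant fields $V,U$ with $[V,U]=-U$ and $|U|=1$. Both are divergence-free. The space
$$X=M\times[0,\infty),\qquad m=\mathrm{vol}\otimes e^{-z}dz,$$
is RCD$(K,\infty)$ for some $K$, and $\mathcal N(r)$ grows polynomially.

Let $\psi$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For large $\ell$, put $T=1$, $\eta=2\ell e^{-\ell}$, and
$$b=\ell\,\psi(z-2\log\ell)\,V,\qquad b'=b+\eta U.$$
Both flows preserve $m$. The norms $\|b\|_2$, $\|b'\|_2$ and $\|\nabla b\|_2$ are bounded independently of $\ell$, and hence so is $G_2$. The diagonal coupling has $\eta(q)\le\eta$.

Differentiating in $t$ verifies
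$$\exp(t(\ell V+\eta U))=\exp(t\ell V)\exp(\sigma_tU),\qquad\sigma_t=\eta(e^{\ell t}-1)/\ell.$$
For $t\in[0,1]$, $\sigma_t$ takes every value in $[0,1]$. So on $\{z\ge2\log\ell\}$ the two trajectories reach a distance $c>0$ that depends only on $M$ and $U$. This set has measure $\ell^{-2}$. The left side of (2) is therefore at least $c/\ell\sim c/|\log\eta|$. ∎

## 6. Proof of Theorem 2

### 6.1. Condition (R) gives a strain bound

Fix a time, and put
$$\mathsf D(f,h)=\int\big(\Gamma(f,h)\operatorname{div}b-b(f)\Delta h-b(h)\Delta f\big)dm.$$
By [AT, Definition 5.2], the number $c=\|D^{\rm sym}b\|_{4,4}$ satisfies $|\mathsf D(f,h)|\le2c\|\nabla f\|_4\|\nabla h\|_4$ on $\mathcal T$.

**Lemma 8.** Let $|b|,\operatorname{div}b\in L^2+L^\infty$ and $c<\infty$. There is $g$ with $\|g\|_2\le Cc$ such that, for every $\chi\in H\cap\mathrm{Lip}_b$, the function
$$|\chi|(g+|\operatorname{div}b|)+3|b||\nabla\chi|$$
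is a strain bound for $\chi b$.

*Proof.* For $f,h\in\mathcal T$ put
$$\mathsf T(\psi;f,h)=\int\Big(\Gamma(f,h)\big(b(\psi)+\psi\operatorname{div}b\big)-b(f)\big(\Gamma(\psi,h)+\psi\Delta h\big)-b(h)\big(\Gamma(\psi,f)+\psi\Delta f\big)\Big)dm.$$
This is linear and $H$-continuous in $\psi$. For $\phi,f\in\mathcal T$ and $F=\phi e^{\mathrm iNf}$, the chain rule gives
$$\mathsf D(F,\bar F)=\mathsf D(\phi,\phi)+N^2\,\mathsf T(\phi^2;f,f).$$

Apply the bound on $\mathsf D$ to a finite sum $\sum_j\pm\phi_je^{\mathrm iNf_j}$ with independent random signs. Take expectations, using $\mathbb E|\sum\pm v_j|^4\le3(\sum|v_j|^2)^2$. Divide by $N^2$ and let $N\to\infty$. For $\psi_j=\phi_j^2$ we get
$$\Big|\sum_j\mathsf T(\psi_j;f_j,f_j)\Big|\le Cc\,\Big\|\sum_j\psi_j|\nabla f_j|^2\Big\|_2.\tag{12}$$

Resolvents approximate any $\phi\in\mathrm{Lip}_{bs}$ in $H$ by uniformly bounded elements of $\mathcal T$. Any nonnegative $\psi\in\mathrm{Lip}_{bs}$ is the $H$-limit of $(\sqrt{\psi+\varepsilon^2}-\varepsilon)^2$. So (12) holds for all nonnegative $\psi_j\in\mathrm{Lip}_{bs}$.

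In particular $\mathsf T(\cdot\,;f,f)$ is $L^2$-bounded. Thus $\mathsf T(\psi;f,h)=\int\psi S(f,h)\,dm$, with $S(f,h)\in L^2$ symmetric and bilinear, and (12) extends to nonnegative $\psi_j\in L^2$. It follows that $S(f,f)=0$ a.e. where $|\nabla f|=0$. Taking the $\psi_j$ with disjoint supports, and treating the two signs of $S$ separately, gives
$$\big\|\max_j|S(f_j,f_j)|/|\nabla f_j|^2\big\|_2\le Cc\qquad(0/0:=0).$$

Let $g$ be the essential supremum of these ratios over $f\in\mathcal T$. Then $\|g\|_2\le Cc$. Polarization and scaling give $|S(f,h)|\le g|\nabla f||\nabla h|$. Now take $\psi=\chi$ in the definition of $\mathsf T$. ∎

Under (R) a regular flow exists [AST, Theorem 8.1], so (R) implies (R′). For a probability $m$, the choice $\chi=1$ gives the strain estimate in (a).

### 6.2. Conditions (W) and (E) give $\eta\to0$

In the rest of §6, constants may depend on the fixed data but not on $n$.

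In case (a), let $\chi=1$. In case (b), let $\chi\in C_{bs}(Z)$ satisfy $0\le\chi\le1$ and $\int\chi\,dm>0$. Let $\mu,\mu_n$ be the normalizations of $\chi m,\chi m_n$. They converge weakly, so there are couplings $q_n$ with $\int d\wedge1\,dq_n\to0$.

**Lemma 9.** For any such couplings, $\eta(q_n)\to0$.

*Proof.* Put $\nu=dt\otimes\mu$ and $\nu_n=dt\otimes\mu_n$, and write
$$\|u_n-u\|_{(n)}=\iint|u_n(t,x')-u(t,x)|\,dq_n\,dt.$$
By (E), the functions $|b_n|$ are equi-integrable. Hence (W) gives $\int\psi\,b_n(a)\,d\nu_n\to\int\psi\,b(a)\,d\nu$ for $\psi\in\mathcal P$ and $a\in\mathcal D$.

*Step 1: $\||b_n|-|b|\|_{(n)}\to0$.* As in [AST, §5], we use Young measures. Along a subsequence, $|b_n|$ generates a Young measure $\sigma_{t,x}$ over $dt\otimes m$. Let $\beta$ be its barycentre.

Since $\mathrm{Lip}_a\,a$ is upper semicontinuous, (W) gives $|b(a)|\le\beta\,\mathrm{Lip}_a\,a$ for $a\in\mathcal D$. By energy-density, $|b|\le\beta$. Lower semicontinuity, (E) and Jensen's inequality give
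$$\iiint\Theta\,d\sigma_{t,x}\,dm\,dt\le\iint\Theta(|b|)\le\iint\Theta(\beta)\le\iiint\Theta\,d\sigma_{t,x}\,dm\,dt.$$
By strict convexity and monotonicity, $\sigma_{t,x}=\delta_{|b_t|(x)}$. Therefore $\int||b_n|-v|\,d\nu_n\to\int||b|-v|\,d\nu$ for bounded Lipschitz $v$. Let $v\to|b|$ in $L^1(\nu)$.

*Step 2.* For $a\in\mathcal D$ and $0\le\psi\in\mathcal P$ we claim
$$\limsup_n\|\psi b_n(a)-\psi b(a)\|_{(n)}\le2\int\psi\big(|b|\,\mathrm{Lip}_a\,a-b(a)\big)d\nu.\tag{13}$$
Let $\lambda\ge\mathrm{Lip}_a\,a$ be bounded and Lipschitz. Write $b_n(a)=\lambda|b_n|-u_n$ and $b(a)=\lambda|b|-u$, so that $u_n,u\ge0$. By Step 1 and (W), $\|\psi\lambda|b_n|-\psi\lambda|b|\|_{(n)}\to0$ and $\int\psi u_n\,d\nu_n\to\int\psi u\,d\nu$. So the left side of (13) is at most $2\int\psi u\,d\nu$. Let $\lambda$ decrease to $\mathrm{Lip}_a\,a$.

*Step 3: $\inf_{f'}e_{q_n}(f,f')\to0$ for each $f\in\mathcal T$.* Put $\mathsf R(h)=|b||\nabla h|-b(h)$. For every $M>0$,
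$$0\le\mathsf R(h)\le|\nabla h-Mb|^2/(2M).$$
Let $(h_j)_{j\ge0}\subset\mathrm{Lip}_{bs}$ be dense in $H$, and put $E_j=\mathsf R(h_j+f)+\mathsf R(h_j)\in L^1(\nu)$. Gradients generate the tangent module, so $\inf_j|\nabla h_j-Mb|=0$ a.e. Thus $\inf_jE_j\le|\nabla f|^2/(2M)$ for every $M$, and so $\inf_jE_j=0$ a.e.

Given $\varepsilon>0$, choose $k$ with $\int\min_{j\le k}E_j\,d\nu<\varepsilon$. Approximate the partition defined by the minimizing index, in $\nu$-measure, by a partition of unity $\psi_0,\dots,\psi_k\in\mathcal P$. We can arrange that $\sum_j\int\psi_jE_j\,d\nu<\varepsilon$.

With the $\psi_j$ fixed, choose $a_j,a_j'\in\mathcal D$ approximating $h_j+f$ and $h_j$ as in the definition of energy-density. Put $f_j=a_j-a_j'$ and $f'=\sum_j\psi_jf_j$. Then
$$(\partial_t+b_n)f'=\sum_j\psi_j\,b_n(f_j)+\sum_j(f_j-f_0)(\partial_t+b_n)\psi_j .$$
The last sum is bounded by $C_\psi(1+|b_n|)\sum_j|f_j-f_0|$. By Step 1, (13) and $|b|\in L^1_tL^2(\mu)$,
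$$\limsup_ne_{q_n}(f,f')\le2\sum_j\int\psi_j\Big(|b|(\mathrm{Lip}_a\,a_j+\mathrm{Lip}_a\,a_j')-b(a_j+a_j')\Big)d\nu+C_\psi\sum_j\|f_j-f\|_H.$$
As the approximations improve, the right side tends to $2\sum_j\int\psi_jE_j\,d\nu<2\varepsilon$.

*Step 4: uniformity in $f$.* The maps $f\mapsto\inf_{f'}e_{q_n}(f,f')$ are uniformly Lipschitz for the seminorm $\|f\|_{L^2(\mu)}+\|\nabla f\|_{L^2(\mu)}$. It remains to see that the unit ball of $\mathcal T$ is totally bounded for this seminorm.

By Arzelà–Ascoli, every sequence in the ball has a pointwise convergent subsequence. Let $\tilde\chi\in H\cap\mathrm{Lip}_b$ be nonnegative, equal to $1$ on $\operatorname{supp}\chi$, and have support of finite measure. For $\|u\|_{\mathcal T}\le2$, integration by parts gives
$$\int\tilde\chi|\nabla u|^2\,dm\le C\int_{\operatorname{supp}\tilde\chi}|u|\,dm.$$
So the subsequence is Cauchy for the seminorm. ∎

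This proves (a).

### 6.3. Proof of (b)

It suffices to treat $v\ge0$ and bounded Lipschitz $\Psi$. By (E) and the compression bound, $\iint\Theta(|\dot\Phi_n|)\,dm_n\,dt$ is bounded for large $n$, and likewise for $\Phi$. This has two consequences.

* The trajectories are equicontinuous outside sets of arbitrarily small measure.
* The points of $\operatorname{supp}v$ whose trajectories leave a ball $B_R$ with fixed centre have measure at most $\omega(R)$. Here $\omega(R)\to0$ as $R\to\infty$, uniformly in $n$.

Take $\chi=1$ on $B_R\supset\operatorname{supp}v$, and apply construction (11) to $q_n$ and $\Phi_n$. Let $\Omega_n$ be the event that $\Phi(x)$ and $\Phi_n(x')$ both stay in $B_R$. On $\Omega_n$, the law of $(Y_t,\Phi_{n,t}(x'))$ is at most $Cq_n$, because $\chi=1$ on $B_R$.

We claim that $1_{\Omega_n}\,d(\Phi_t(x),\Phi_{n,t}(x'))\to0$ in probability for each $t$. It suffices to consider subsequences along which $\mathbb P(\Omega_n)$ is bounded below.

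Conditioned on $\Omega_n$, the processes $Y,Y'$ are $\delta_n$-flows of $\tilde\chi b$, with $B=X\cap\operatorname{supp}\chi$ and a fixed constant. By Lemma 9 we may take $\delta_n\to0$. Apply Theorem 4, let $n\to\infty$, and then let $G_1\to0$, as (R′) allows. We get $f(Y_t)-f(Y'_t)\to0$ in probability for every 1-Lipschitz $f$. Using the distances to finitely many points of a dense set gives $d(Y_t,Y'_t)\to0$. Since also $d(Y_t,\Phi_{n,t}(x'))\to0$, the claim follows.

By equicontinuity, the claim also holds with a supremum over $t$. Hence
$$\limsup_n\Big|\int v\Psi(\Phi_n)\,dm_n-\int v\Psi(\Phi)\,dm\Big|\le4\|v\|_\infty\|\Psi\|_\infty\,\omega(R).$$
Let $R\to\infty$. ∎

## 7. Proof of Theorem 3

Write $\|\cdot\|$ for the norm of $L^2(q)$. Objects on $X$ are evaluated at $x$, and objects on $X'$ at $x'$.

**Step 1: transferring a function.** *If $\|f\|_{\mathcal T(X)}\le C$, there is $a\in\mathrm{Lip}_b(X')$ with*
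$$\|a-f\|+\|(|\nabla a|-|\nabla f|)^+\|\le C\varepsilon^{1/8}.\tag{14}$$

Put $\tau=\sqrt\varepsilon$, $F=P_\tau f$ and $\lambda=e^{-K\tau}P_\tau|\nabla f|$. Then $\|F-f\|_\infty\le C\tau$, and $\|\lambda-|\nabla f|\|_2\le C\sqrt\tau$ by (5). Also $\lambda\le C$ and $\operatorname{Lip}\lambda\le M:=C\varepsilon^{-1/4}$. Since $X$ is a length space,
$$|F(x)-F(y)|\le\lambda(y)d(x,y)+Md(x,y)^2\qquad(x,y\in X).$$
For $z\in Z$ define
$$c_y(z)=F(y)+\lambda(y)d(y,z)+2Md(y,z)^2,\qquad a=\|F\|_\infty\wedge\inf_{y\in X}c_y.$$
Then $|a|\le C$ and $\operatorname{Lip}a\le C\sqrt M$.

If $x\in X$ and $d(z,x)<\tau$, then
$$c_y(z)\ge F(x)+\tfrac M2d(y,z)^2-C\tau,\qquad c_x(z)\le F(x)+C\tau.$$
So on the ball $B_\tau(x)$ we have $|a-F(x)|\le C\tau$, and only points $y$ with $d(y,x)\le C\sqrt{\tau/M}$ matter in the infimum. Hence $a$ has Lipschitz constant at most $\lambda(x)+C\sqrt{M\tau}$ on that ball.

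Finally, $q(d\ge\tau)\le\sqrt\varepsilon$. Both $\sqrt{M\tau}$ and $\sqrt M\,\varepsilon^{1/4}$ are at most $C\varepsilon^{1/8}$, which gives (14). The same statement holds with the two spaces exchanged.

**Step 2: resolvents.** *Let $|u|,|u'|\le C$, and suppose that $|\int u\psi\,dm-\int u'\psi\,dm'|\le C\varepsilon$ whenever $\|\psi\|_\infty,\operatorname{Lip}\psi\le1$. Then $f=(1-\Delta)^{-1}u$ and $f'=(1-\Delta')^{-1}u'$ satisfy $\|f-f'\|\le C\varepsilon^{1/16}$.*

Both functions have $\mathcal T$-norm at most $C$. The function $f$ minimizes $I(h)=\|h\|_H^2-2\int uh\,dm$, and $f'$ minimizes the analogous functional $I'$.

By (14), $I'(a)\le I(f)+C\varepsilon^{1/8}$. For the linear term, apply the hypothesis to a bounded Lipschitz extension of $f$. By symmetry, $I(f)\le I'(f')+C\varepsilon^{1/8}$. Thus
$$\|a-f'\|_{H'}^2=I'(a)-I'(f')\le C\varepsilon^{1/8},$$
and the claim follows from (14).

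**Step 3: gradients.** *If $f,f'$ have $\mathcal T$-norms at most $C$ and $\|f-f'\|\le C\varepsilon^{1/16}$, then $\||\nabla f|-|\nabla f'|\|\le C\varepsilon^{1/32}$.*

With $a$ as in (14),
$$\|\nabla f'\|^2+\|\nabla(a-f')\|^2=\|\nabla a\|^2+2\int(a-f')\Delta'f'\,dm'\le\|\nabla f\|^2+C\varepsilon^{1/16}.$$
By symmetry, $\|\nabla f\|^2\le\|\nabla f'\|^2+C\varepsilon^{1/16}$. So $\|\nabla(a-f')\|\le C\varepsilon^{1/32}$. Together with (14), this bounds $(|\nabla f'|-|\nabla f|)^+$. Symmetry bounds the negative part.

**Conclusion.** Given $\|f\|_{\mathcal T}\le1$, put
$$u=(1-\Delta)f,\qquad u'=\mathbb E_q[u\mid x'],\qquad f'=(1-\Delta')^{-1}u'.$$
Step 2 applies to $u,u'$. Apply Step 3 to $\varphi\pm f$ and $\varphi'\pm f'$, and polarize:
$$\int|\Gamma(\varphi,f)-\Gamma'(\varphi',f')|\,dq\le C\varepsilon^{1/32}.$$
Extending $f'$ to a bounded Lipschitz function on $Z$ gives $\eta(q)\le C\varepsilon^{1/32}$.

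By [AT], both flows exist, with compression at most $e^{\Lambda^2}$. The field $\nabla\varphi$ has the strain bound $2|\operatorname{Hess}\varphi|+|\Delta\varphi|$, whose $L^2$ norm is at most $C$ by (5). Apply (2). If $C\varepsilon^{1/32}>\frac12$, the claim is trivial. ∎

In particular, let $\varphi,\varphi'$ be the resolvents of one function $u\in\mathrm{Lip}_b(Z)$, a case of [AST, Example 8.3]. Step 2 allows $\varepsilon=C_u(\int d\wedge1\,dq)^{1/16}$. The rate is then logarithmic in the transport distance between the two spaces alone.
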